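# Two short proofs towards the bound 0.2470 for planar sets avoiding unit distances

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ambrus, Csiszárik, Matolcsi, Varga and Zsámboki proved, with a large computer certificate, that a measurable planar set avoiding distance 1 has upper density at most 0.2470. **This paper falls short of a simpler proof of that theorem at full strength.** It gives short, complete proofs of two partial results. The first is the bound 4/15 = 0.2666… for all such sets. The second is the bound 0.2438, which is below 0.2470, for sets with block structure.

## 1. Introduction

A set $A\subset\mathbb R^2$ is *1-avoiding* if no two of its points are at distance 1. Write $|\cdot|$ for area and $B_r$ for the closed disc of radius $r$ about the origin. The upper density of a measurable set $A$ is $\limsup_{R\to\infty}|A\cap B_R|/|B_R|$. Let $m_1$ be the supremum of the upper densities of measurable 1-avoiding sets.

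### Known results

Croft [4] showed that $m_1\ge0.22936$, and Erdős conjectured that $m_1<1/4$. The main upper bounds are as follows.

| Bound | Source | Method |
|---|---|---|
| 12/43 ≈ 0.2791 | Székely [10] | correlation inequalities |
| 21/76 ≈ 0.2763 | Cranston and Rabern [5] | discharging |
| ≈ 0.2684 | de Oliveira Filho and Vallentin [9] | Fourier analysis and three triangles |
| 0.2588 | Keleti, Matolcsi, de Oliveira Filho and Ruzsa [8] | Fourier analysis and configurations found by computer |
| 0.2565 | Bellitto, Pêcher and Sédillot [3] | a graph with 607 vertices |
| ≈ 0.2544 | Ambrus and Matolcsi [2] | Fourier analysis and triple correlations |
| 0.2470 | Ambrus, Csiszárik, Matolcsi, Varga and Zsámboki [1] | a 23-point set and a certificate with 2350 nonzero coefficients |

Dúcz and Varga [7], building on work of Matolcsi, Ruzsa, Varga and Zsámboki, recently proved $m_1<1/4$ without Fourier analysis. Their proof also rests on a large linear programming certificate, and it gives $m_1<1/4.0007$. To my knowledge, [1] remains the only published proof of the constant 0.2470.

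We say that a set has *block structure* if it is a union of sets of diameter at most 1 whose mutual distances are at least 1. Croft's example has this form. It is shown in [8], using a stability theorem for the isodiametric inequality, that such sets have upper density at most $1/4-\varepsilon$ for an unspecified $\varepsilon>0$.

### What is proved here

**Theorem A.** *Every measurable 1-avoiding planar set has upper density less than $4/15$.*

**Theorem B.** *Every measurable planar set with block structure has upper density at most*
$$\frac{\pi}{3\pi+2\sqrt3}=0.24374\ldots$$

**Corollary C.** *Let $A$ be measurable and 1-avoiding. Let $A^+$ be the union of the connected components of the interior of $A$ that have area greater than $\pi/8$. If $A\setminus A^+$ has upper density at most $0.0032$, then $A$ has upper density at most $0.2470$.*

Theorem A is stronger than the first three bounds in the table and weaker than the last four, so only its proof is new. The proof uses two elementary inequalities and one Bessel-function inequality, which is checked in full in Section 3.

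Theorem B makes the planar result of [8] explicit and needs no stability theorem. I have not found this bound in the literature.

### Credit for the ideas

The Fourier framework of Section 2 is that of [9]. Inequalities (2) and (3) below are standard inequalities for the Boolean quadratic polytope, whose use in this problem is developed in [6]. Inequality (2) is also of the relaxed subgraph type used in [2].

In Theorem B, the use of the Brunn–Minkowski and isodiametric inequalities follows [8]. The additional ingredient is Lemma 2. When every block is a single point, that lemma yields Thue's theorem on disc packings.

## 2. Proof of Theorem A

Let $J_0(t)=\frac1{2\pi}\int_0^{2\pi}\cos(t\cos\theta)\,d\theta$ be the Bessel function, and put
$$V(t)=J_0(t)-0.19\,J_0\!\left(\tfrac{\sqrt3}{2}t\right)+0.176\,J_0\!\left(\tfrac t2\right)+0.098\,J_0\!\left(\tfrac t{14}\right).$$
Note that $V(0)=1.084$.

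**Lemma 1.** *For all $t\ge0$ we have $V(t)\ge-0.1932$.*

The lemma is proved in Section 3. We first deduce the theorem from it.

**Reduction to periodic sets.** Suppose that $A$ has upper density greater than $d$, and fix $L>0$. Cover large discs by squares of a grid of side $L$. By averaging, some square $Q$ satisfies $|A\cap Q|>dL^2$. The set $(A\cap Q)+(L+2)\mathbb Z^2$ is periodic and 1-avoiding, and its density exceeds $dL^2/(L+2)^2$. Since $L$ is arbitrary, it suffices to prove the bound $0.26663$ for periodic sets.

So let $A$ be periodic, with density $\delta>0$ and indicator function $f$. Let $R(r)$ be the mean of $f(x)f(x+ru)$, where $x$ ranges over a period and $u$ over the unit circle. Parseval's identity gives
$$R(r)=\sum_\xi|\hat f(\xi)|^2J_0(r|\xi|),\qquad \hat f(0)=R(0)=\delta. \tag{1}$$
Since $A$ is 1-avoiding, $R(1)=0$.

**A triangle and its centre.** Let $x_1,x_2,x_3$ be the vertices of an equilateral triangle with centre $x_0$ and circumradius $1/2$. Its side is $\sqrt3/2$. Put $s=f(x_1)+f(x_2)+f(x_3)$. Since $s\le1+\binom s2$, we have
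$$f(x_0)\sum_{i=1}^3f(x_i)\le f(x_0)+\sum_{1\le i<j\le3}f(x_i)f(x_j).$$
Averaging over translations and rotations gives
$$R(1/2)-R(\sqrt3/2)\le\delta/3. \tag{2}$$

**A subdivided segment.** The mean of $|f(x)-f(x+ru)|$ is $2(\delta-R(r))$. Divide a segment of length $1/2$ into seven equal parts. The triangle inequality gives $\delta-R(1/2)\le7(\delta-R(1/14))$, that is,
$$7R(1/14)-R(1/2)\le6\delta. \tag{3}$$

**Conclusion.** Add $0.19$ times (2) and $0.014$ times (3) to the equation $R(1)=0$. By (1), the result is
$$\sum_\xi|\hat f(\xi)|^2\,V(|\xi|)\le\left(\frac{0.19}3+0.084\right)\delta.$$
Now add $0.1932\sum_\xi|\hat f(\xi)|^2=0.1932\,\delta$ to both sides. By Lemma 1, every term on the left becomes nonnegative. Keeping only the term $\xi=0$, we obtain
$$1.2772\,\delta^2\le0.340534\,\delta .$$
Hence $\delta\le0.26663<4/15$. ∎

## 3. Proof of Lemma 1

We use the standard interpolation estimate. If $F''\le M$ on $[a,b]$, where $M\ge0$, then
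$$F(t)\ge\min\{F(a),F(b)\}-\frac{M(b-a)^2}{8}\qquad(a\le t\le b). \tag{4}$$
The integral formula for $J_0$ gives $|J_0''|\le\frac12$.

The numerical entries below are rounded down. Each can be confirmed from a table of $J_0$ or from the series $J_0(x)=\sum_{k\ge0}(-x^2/4)^k/(k!)^2$.

### The range $0\le t\le18$

We have
$$|V''|\le\tfrac12\left(1+0.19\cdot\tfrac34+0.176\cdot\tfrac14+0.098\cdot\tfrac1{196}\right)<0.6,$$
so the error term in (4) is at most $0.075(b-a)^2$.

| $t$ | $V(t)\ge$ | $t$ | $V(t)\ge$ | $t$ | $V(t)\ge$ |
|---|---|---|---|---|---|
| 0 | 1.08 | 4.6 | −0.12 | 10.2 | −0.181 |
| 2 | 0.38 | 5.4 | 0.08 | 10.6 | −0.132 |
| 3 | −0.06 | 7 | 0.29 | 11 | −0.06 |
| 3.5 | −0.168 | 8 | 0.13 | 12 | 0.20 |
| 3.7 | −0.188 | 9 | −0.10 | 14 | 0.28 |
| 3.8 | −0.1918 | 9.4 | −0.164 | 15 | 0.06 |
| 3.85 | −0.1928 | 9.6 | −0.183 | 16 | −0.113 |
| 3.9 | −0.1929 | 9.75 | −0.191 | 17 | −0.11 |
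| 3.95 | −0.1922 | 9.85 | −0.1924 | 18 | 0.05 |
| 4.05 | −0.189 | 9.95 | −0.1922 | | |
| 4.2 | −0.177 | 10.05 | −0.190 | | |

For every two consecutive nodes $a<b$, the smaller of the two entries minus $0.075(b-a)^2$ is at least $-0.1932$. By (4), the lemma holds on $[0,18]$.

### The range $t\ge18$

Hankel's integral [11, §7.2] states that for $x>0$,
$$J_0(x)=\sqrt{\frac2{\pi x}}\ \operatorname{Re}\left[\frac{e^{i(x-\pi/4)}}{\sqrt\pi}\int_0^\infty e^{-u}u^{-1/2}\Big(1+\frac{iu}{2x}\Big)^{-1/2}du\right].$$
Since $|(1+is)^{-1/2}-1|\le s/2$ for $s\ge0$, it follows that
$$J_0(x)=\sqrt{\frac2{\pi x}}\,\big(\cos(x-\pi/4)+\eta(x)\big),\qquad|\eta(x)|\le\frac1{8x}.$$

Apply this to the first three terms of $V$ and factor out $\sqrt{2/(\pi t)}$. The three cosines have amplitudes
$$1,\qquad 0.19\,(2/\sqrt3)^{1/2}<0.205,\qquad \kappa:=0.176\sqrt2<0.25.$$
The three errors add up to at most
$$\frac1{8t}\Big(1+0.205\cdot\frac2{\sqrt3}+0.25\cdot2\Big)<\frac{0.22}t.$$

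To combine the first and third cosines, write $t/2=5\pi/8+\varphi$. Then
$$\begin{aligned}\cos(t-\tfrac\pi4)+\kappa\cos(\tfrac t2-\tfrac\pi4)&\ge-1+2\sin^2\varphi-\kappa\cos\tfrac{3\pi}8-\kappa|\sin\varphi|\\&\ge-1-\kappa\cos\tfrac{3\pi}8-\kappa^2/8>-1.104.\end{aligned}$$
Therefore
$$V(t)\ge U(t):=0.098\,J_0(t/14)-\sqrt{\frac2{\pi t}}\Big(1.31+\frac{0.22}t\Big).$$

The subtracted function is convex, so $U''\le0.098/(2\cdot196)=0.00025$. We also have the following values.

| $t$ | 18 | 21 | 28 | 35 | 42 | 49 | 56 |
|---|---|---|---|---|---|---|---|
| $U(t)\ge$ | −0.188 | −0.180 | −0.177 | −0.183 | −0.188 | −0.188 | −0.180 |

By (4), $U\ge-0.188-0.0016>-0.19$ on $[18,56]$.

Finally, the minimum of $J_0$ is $-0.4027\ldots$, so for $t\ge56$ we have $U(t)\ge-0.040-0.141>-0.19$. ∎

## 4. Proofs of Theorem B and Corollary C

The $\frac12$-neighbourhoods of the blocks do not overlap. The next lemma shows that they also leave a fixed area uncovered for each block, whatever the shapes of the blocks.

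**Lemma 2.** *Let $P_1,\dots,P_n$ be nonempty finite planar sets, each of diameter at most 1, with mutual distances at least 1. Let $P$ be their union. Then*
$$|P+B_{1/\sqrt3}|-|P+B_{1/2}|\ \ge\ n\Big(\frac{\sqrt3}2-\frac\pi4\Big).$$

**Proof.** Fix $r\in(\frac12,\frac1{\sqrt3})$ and put $\alpha=\arccos\frac1{2r}$, so that $0<\alpha<\pi/6$. We exclude finitely many values of $r$ so that, among the circles of radius $r$ centred in $P$, no two are tangent and no three have a common point. We will show that
$$\operatorname{length}\partial(P+B_r)\ge2nr(\pi-6\alpha). \tag{5}$$

*Step 1: fill the holes.* The set $C_i=P_i+B_r$ is connected, because $r>\frac12$. Its interior contains the boundary of $\operatorname{conv}P_i$, whose edges have length at most 1.

A point outside both $C_i$ and $\operatorname{conv}P_i$ can move to infinity along a ray while its distance to every point of $P_i$ increases. Hence $D_i=C_i\cup\operatorname{conv}P_i$ is $C_i$ with its holes filled. It is a closed Jordan domain bounded by arcs of our circles.

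Let $i\ne j$, and let $X\in P_i$ and $Y\in P_j$ be independent random points with arbitrary distributions. Write $\operatorname{Var}X=\mathbb E|X-\mathbb EX|^2$. If $X'$ is an independent copy of $X$, then $\operatorname{Var}X=\frac12\mathbb E|X-X'|^2<\frac12$. The same holds for $Y$, so
$$|\mathbb EX-\mathbb EY|^2=\mathbb E|X-Y|^2-\operatorname{Var}X-\operatorname{Var}Y>0 .$$
If $Y$ is constant, this quantity exceeds $\frac12>r^2$. Thus $\operatorname{conv}P_i$ is disjoint from $D_j$. It follows that $D_i\cap D_j=C_i\cap C_j$, and that neither of $D_i,D_j$ contains the other.

No point $x$ lies in three of the $D_i$. Otherwise there would be points $p_1,p_2,p_3$ from different blocks with
$$3\le\sum_{k<l}|p_k-p_l|^2\le3\sum_k|p_k-x|^2\le9r^2<3.$$

*Step 2: count the crossings.* Let $D=\bigcup_iD_i$. Its boundary consists of disjoint simple closed curves and is contained in $\partial(P+B_r)$.

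Call a point of $\partial D_i\cap\partial D_j$, with $i\ne j$, a *crossing*. Let $N$ be the number of crossings. They are all transversal, and by Step 1 they all lie on $\partial D$.

Each component of $D_i\cap D_j$ has Euler characteristic at most 1. It has at least two crossings on its boundary, since neither domain contains the other. There are no triple intersections, so
$$\chi(D)=n-\sum_{i<j}\chi(D_i\cap D_j)\ge n-N/2 .$$

For a boundary curve $\gamma$ of $D$, let $k_\gamma$ be the number of crossings on it. Put $\varepsilon_\gamma=1$ if $\gamma$ is the outer boundary of a component, and $\varepsilon_\gamma=-1$ if it bounds a hole. Then $\chi(D)=\sum_\gamma\varepsilon_\gamma$. With $m_\gamma=k_\gamma+2\varepsilon_\gamma$, we obtain
$$\sum_\gamma m_\gamma\ge2n. \tag{6}$$

*Step 3: add up the turning.* Traverse $\gamma$ with $D$ on the left. The tangent turns through $2\pi\varepsilon_\gamma$ in total. Along the arcs it turns left at rate $1/r$.

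At a corner between the circles centred at $p$ and $q$, the tangent turns right through $2\arcsin(|p-q|/2r)$. At a crossing we have $|p-q|\ge1$, so this angle is at least $\pi-2\alpha$. Hence
$$\frac{\operatorname{length}\gamma}r\ge2\pi\varepsilon_\gamma+k_\gamma(\pi-2\alpha)=\pi m_\gamma-2\alpha k_\gamma .$$

If $m_\gamma\ge1$, then $k_\gamma\le m_\gamma+2\le3m_\gamma$, and therefore
$$\operatorname{length}\gamma\ge r\,m_\gamma(\pi-6\alpha).$$
If $m_\gamma\le0$, the last inequality is trivial. Summing over $\gamma$ and using (6) proves (5).

*Step 4: integrate.* Apply the coarea formula to the distance from $P$. By (5), the area difference in the lemma is at least $n$ times
$$\int_{1/2}^{1/\sqrt3}2r(\pi-6\alpha)\,dr=-\frac\pi4+6\int_0^{\pi/6}\frac{d\alpha}{4\cos^2\alpha}=\frac{\sqrt3}2-\frac\pi4 .$$
Here we integrated by parts and used $r=1/(2\cos\alpha)$. ∎

**Proof of Theorem B.** We may replace the blocks by their closures. Only finitely many blocks $K_1,\dots,K_n$ meet a given disc $B_R$. Their $1/\sqrt3$-neighbourhoods lie in $B_{R+2}$, and their open $\frac12$-neighbourhoods $N_1,\dots,N_n$ are disjoint.

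Apply Lemma 2 to finite sets $P_i\subset K_i$ that increase to dense subsets of the $K_i$. In the limit,
$$|B_{R+2}|\ge\sum_{i=1}^n\Big(|N_i|+\frac{\sqrt3}2-\frac\pi4\Big).$$

The isodiametric inequality gives $|K_i|\le\pi/4$. The Brunn–Minkowski inequality then gives
$$|N_i|\ge\big(\sqrt{|K_i|}+\sqrt{\pi/4}\big)^2\ge4|K_i|.$$
Also $\frac{\sqrt3}2-\frac\pi4\ge\big(\frac{2\sqrt3}\pi-1\big)|K_i|$. Therefore
$$|B_{R+2}|\ge\Big(3+\frac{2\sqrt3}\pi\Big)\sum_{i=1}^n|K_i|.$$
Divide by $|B_R|$ and let $R\to\infty$. ∎

**Proof of Corollary C.** Let $K$ and $L$ be components of $A^+$, possibly equal. The function $|x-y|$ never equals 1 on the connected set $K\times L$. It is therefore either everywhere less than 1 or everywhere greater than 1.

For $K=L$ the first alternative holds, so every component has diameter at most 1. For $K\ne L$, the first alternative would make $K\cup L$ a set of diameter at most 1 and area greater than $\pi/4$. This contradicts the isodiametric inequality.

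So $A^+$ has block structure. By Theorem B, the upper density of $A$ is at most $0.2438+0.0032=0.2470$. ∎

## 5. What is not proved

The hypothesis of Corollary C is a real restriction, because 1-avoiding sets need not have block structure [8]. I do not know how to replace an arbitrary 1-avoiding set by one with block structure at a sufficiently small cost in density. For general measurable sets this paper proves only the bound $4/15$, and the constant 0.2470 still depends on the certificate of [1].
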